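# A short proof of the local description of 2-dimensional almost minimal sets bounded by a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of G. David's description of sliding almost minimal sets of dimension 2 in $\mathbb R^n$ that are close to a half plane, a plane, a union of two half planes bounded by the boundary line, or a transverse minimal cone. The main tool is a single inequality, which combines the first variation with a lower bound on the length of one-dimensional slices. It gives the estimates needed for a blow-up and also identifies the boundary conditions of the limit, which are of Dirichlet, Neumann or Signorini type.

**Key words.** Almost minimal sets, sliding boundary condition, Plateau problem, Signorini problem.

# Part I. Description of the results

## 1. Introduction

This paper is about the shape of a soap film near a straight piece of wire. Away from the wire, J. Taylor's theorem [Ta], extended to $\mathbb R^n$ in [D1, D2], says that a film close to a plane or a triple junction is a $C^{1+a}$ version of it. David [D] found what replaces this along the wire. In particular, near two half planes that meet at the angle $2\pi/3$, a triple junction may leave the wire and stay tied to it by a thin third face.

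These results are used in the existence theorem of David and Labourie [DL]. Allard's theorem [A2] covers the half plane for stationary varifolds. De Lellis and Glaudo [DG] classified the minimizing cones of $\mathbb R^3$ that contain the wire, without addressing regularity. As far as we know, the long proof in [D] is the only one so far. We use none of its lemmas. Numbers quoted from [D] refer to the arXiv version.

### 1.1. Sliding almost minimal sets

Let $L$ be a line in $\mathbb R^n$, $n\ge3$. Our sets $E$ are closed in an open set $U$ and have locally finite measure $\mathcal H^2$. They are *reduced*: every ball centered on $E$ meets $E$ in positive measure.

**Definition 1.1.** A *sliding deformation* of $E$ in a closed ball $\overline B\subset U$ of radius $r$ is a continuous family of maps $\varphi_\lambda:E\to\mathbb R^n$, $0\le\lambda\le1$, with $\varphi_0=\mathrm{id}$ and $\varphi_1$ Lipschitz. Each $\varphi_\lambda$ must be the identity outside $\overline B$, send $E\cap\overline B$ into $\overline B$, and send $E\cap L$ into $L$. The set $E$ is *sliding almost minimal*, with the nondecreasing gauge $h$, if for all such deformations
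$$\mathcal H^2(E\cap\overline B)\le\mathcal H^2(\varphi_1(E)\cap\overline B)+h(r)r^2 .$$
Without the condition on $L$, we speak of *plain* almost minimal sets.

Since $L$ and $\overline B$ are convex, it is enough to construct $\varphi_1$. We compare sets with
$$d_{x,r}(E,F)=\frac1r\sup_{E\cap B(x,r)}\operatorname{dist}(\cdot,F)+\frac1r\sup_{F\cap B(x,r)}\operatorname{dist}(\cdot,E).$$

### 1.2. The classification

Fix $\beta\in(0,1]$. After a dilation, the assumptions of [D] are that $0\in L$, that $E$ is sliding almost minimal in $B(0,10)$, and that
$$h(r)\le\varepsilon_0r^\beta\quad(0<r\le10),\qquad d_{0,10}(E,X)\le\varepsilon_0 \tag{1.1}$$
for some cone $X$.

Write points as $(t,y)\in L\times L^\perp$. First let $X$ be the union of $m\in\{1,2\}$ half planes $L+\mathbb R_+e_i$, where the $e_i\perp L$ are unit vectors. When $m=2$ we assume that their angle lies in $[2\pi/3,\pi]$, and call $X$ a $\mathbb V$-set. It is *sharp* if the angle is $2\pi/3$, and *generic* if the angle lies in $(2\pi/3,\pi)$. The plane $P_i=L+\mathbb Re_i$ has coordinates $(t,s)$. A $\mathbb Y$-set is a union of three half planes that meet along a line at angles $2\pi/3$.

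**Theorem 1.2.** *There is $a=a(n,\beta)>0$ with the following property. Let $X$ be as above and $\tau>0$, and assume (1.1) with $\varepsilon_0$ small enough, depending on $n,\beta,\tau$ and the angle of $X$. Then $E$ contains a curve $\gamma=\{(t,\psi(t)):|t|\le1\}$ and faces $F_1,\dots,F_m$ bounded by $\gamma$. The face $F_i$ is the graph of a function*
$$\varphi_i:\Omega_i=\{|t|\le1,\ \langle\psi(t),e_i\rangle\le s\le1\}\to P_i^\perp ,$$
*and $\psi$ and the $\varphi_i$ have $C^{1+a}$ norms at most $\tau$. In $B(0,1)$ the following holds.*

*(i) If $X$ is a half plane or a generic $\mathbb V$-set, then $\psi=0$ and $E=\bigcup_{i=1}^m F_i$.*

*(ii) If $X$ is a plane, then $\langle\psi,e_1\rangle=0$ and $E=F_1\cup F_2$. The two faces have the same tangent plane along $\gamma$, except on an open subset of $L$, contained in $\gamma$, where the tangent cone of $E$ is a generic $\mathbb V$-set.*

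*(iii) If $X$ is sharp, set $e_+=e_1+e_2$. Then $|\psi-\langle\psi,e_+\rangle e_+|\le\tau\langle\psi,e_+\rangle$ and $L\subset E=F_0\cup F_1\cup F_2$. Here $F_0$ is bounded by $L$ and $\gamma$. It is the graph of a $\tau$-Lipschitz function $\varphi_0$ over the domain $\Omega_0=\{|t|\le1,\ 0\le s\le\langle\psi(t),e_+\rangle\}$ of $L+\mathbb Re_+$, and $D\varphi_0$ is $a$-Hölder with constant $\tau$ on the interior of $\Omega_0$. The tangent cone of $E$ is a $\mathbb Y$-set on $\gamma\setminus L$ and a $\mathbb V$-set on $\gamma\cap L$, sharp at the boundary points of $\gamma\cap L$ in $L$.*

These are Theorems 31.1, 32.1, 33.1 and 34.1 of [D]. Case (i) also gives the ambient form stated in [D, Theorems 1.4 and 1.6]. Extend $\varphi_i$ to $P_i$ so that it still vanishes on $L$, and choose linear forms with $s_i(e_j)=\delta_{ij}$. Then $(t,y)\mapsto(t,y)+\sum\varphi_i(t,s_i(y))$, cut off outside $B(0,2)$, is a $C^{1+a}$ diffeomorphism close to the identity. It fixes $L$ and maps $X$ to $E$ in $B(0,1)$.

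We turn to transverse cones. If $X$ is a plain minimal cone, $K=X\cap\partial B(0,1)$ is a net of geodesic arcs, which we cut into pieces of length at most $9\pi/10$. Following [D2, Definition 2.10], $X$ has *full length* if there is $c>0$ with the following property. Whenever $K'$ is obtained by moving the vertices of $K$ slightly, a Lipschitz deformation in $B(0,1)$ lowers the area of the cone over $K'$ by at least $c(\mathcal H^1(K')-\mathcal H^1(K))_+$. Tetrahedral cones have full length [D2, Section 14].

**Theorem 1.3.** *Let $X$ be a plain minimal cone with $X\cap L=\{0\}$. Suppose either that $X$ is a plane or a $\mathbb Y$-set, or that $X$ has full length, $0\in E$, and $E$ has the same density as $X$ at $0$. Assume (1.1) with $\varepsilon_0=\varepsilon_0(n,\beta,X)$ small enough. Then $E$ is plain almost minimal in $B(0,5)$, with gauge $C\varepsilon_0r^\beta$. Hence in $B(0,1)$ it is a $C^{1+a}$ diffeomorphic image of $X$ in the first case, and of its tangent cone at $0$ in the second. Here $a$ may depend on $X$.*

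Theorem 1.5 of [D] is worded without the density hypothesis, but its proof (Section 36.1) uses it. Without it, the tetrahedral case contains an interior question that was settled only recently, for $n=3$, by Caselli and Lihn [CL]. We do not claim that stronger form. As in [D], $\mathbb Y$-sets with spine $L$ are not covered.

### 1.3. Decay and approximation by models

**Definition 1.4.** A *model* has an axis $\Gamma$ with unit direction $e_\Gamma$, and *main faces* $H_i=\Gamma+\mathbb R_+e_i$, $1\le i\le m$, where the $e_i\perp\Gamma$ are unit vectors. Set
$$e_0=-(e_1+\dots+e_m),\qquad\kappa=|e_0| .$$
The models in a ball $B(x,r)$, $x\in\Gamma$, are:

- half planes ($m=1$) and $\mathbb V$-sets ($m=2$, $\kappa\le1$), with $\Gamma=L$;
- planes ($m=2$, $\kappa=0$), where any line of the plane may serve as the axis;
- $\mathbb Y$-sets ($m=3$, $\kappa=0$), provided that $L$ misses $B(x,r)$;
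- truncated $\mathbb Y$-sets ($m=2$, $\kappa=1$). Here $L=\{x+te_\Gamma+a(t)e_0\}$, with $a$ affine and nonnegative on $[-r,r]$. The model is the union of $H_1$, $H_2$ and the strip $\{x+te_\Gamma+se_0:0\le s\le a(t)\}$.

We say that $E$ is *$\varepsilon$-close* to $M$ in $B(x,r)\subset U$ when
$$d_{x,r}(E,M)\le\varepsilon^{1/3},\qquad\int_{E\cap B(x,r)}\operatorname{dist}(\cdot,M)^2\le\varepsilon^2r^4,\qquad h(s)\le\varepsilon^6(s/r)^\beta\ \text{ for }s\le r .$$

**Proposition 1.5.** *Set $\alpha=\beta/6$. There are $\varepsilon_1>0$ and $C_0$, depending on $n$ and $\beta$, with the following property. If $E$ is $\varepsilon$-close to a model $M$ in $B(x,r)$ and $\varepsilon\le\varepsilon_1$, there are $\theta\in[1/C_0,1/2]$ and $M'$ such that:*

*(a) for every $x'\in B(x,\theta r)$ on the axis of $M'$, the set $M'$ is a model in $B(x',\theta r)$ and $E$ is $\theta^\alpha\varepsilon$-close to it there;*

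*(b) each main face $H_i$ of $M$ (for a suitable axis, if $M$ is a plane) satisfies $d_{x,r}(H_i,H_i')\le C_0\varepsilon$ for a main face $H_i'$ of $M'$. There are no other main faces, except that a truncated $\mathbb Y$-set may be followed by a $\mathbb Y$-set.*

*The same holds for planes and $\mathbb Y$-sets whose faces make angles at least $\eta>0$ with $L$, whether or not $L$ meets the ball. Then $M'$ is of the same kind as $M$, and the constants also depend on $\eta$.*

Here is the idea. Away from the axis, $E$ is the graph of a small function $u$ over the faces of $M$. The slices of $E$ perpendicular to the axis connect the faces to each other and to $L$, so they are essentially at least as long as those of $M$. Together with the first variation, this says that the flux of $u\cdot\partial_su$ out of a thin tube around the axis is nonnegative, up to small errors. This one inequality, applied to *all* the models near $M$, determines the boundary condition of the blow-up limit. It replaces the nets of curves, the sliding full length verifications and the off-center monotonicity formula of [D]. We do not reprove the density decay theorems of [D], which served there as tools.

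Several ingredients are borrowed. The test fields are those of Allard [A1] and Simon [Si]. Simon gets the necessary lower bound on area from monotonicity at points of high density, where we use slices. Slicing was used to prove minimality by Lawlor and Morgan [LM], and for $\mathbb V$-sets by E. Cavallotto and David (see [D, Section 39]). Lemmas 2.1 and 3.1 are versions of David's "free attachment" and "hanging curve" arguments. Section 5 uses Minty's device [Mi]. The Signorini problem is the usual linearization in thin obstacle problems for area; see [FRS, FS, DFM]. Section 7.2 is the comparison argument of [D2], in the easy case of smooth sets.

### 1.4. Notation and the results that we quote

At a point of $E$, $T$ is the tangent plane, and $w^T,w^\perp$ are the tangent and normal parts of a vector $w$. We write $|T-P|$ for the Hilbert–Schmidt distance between the orthogonal projections on two planes. Integrals on $E$ are taken against $\mathcal H^2$.

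**(R1)** [D3, Propositions 4.1 and 4.74, Theorem 5.16]. $E$ is rectifiable, and $C^{-1}r^2\le\mathcal H^2(E\cap B(x,r))\le Cr^2$ when $x\in E$, $B(x,2r)\subset U$ and $h(2r)$ is small.

**(R2)** [D1, Lemma 16.43; D2, Corollary 12.25]. There is $\alpha_0(n,\beta)>0$ such that each $\tau>0$ has an $\varepsilon>0$ with the following property. Suppose that $E\cap L\cap B(x,r)=\emptyset$, $h(s)\le\varepsilon(s/r)^\beta$ for $s\le r$, and $d_{x,r}(E,P)\le\varepsilon$ for a plane $P$ through $x$. Then in $B(x,r/2)$, $E$ is the graph over $P$ of a function $\varphi$ with $|D\varphi|+r^{\alpha_0}[D\varphi]_{\alpha_0}\le\tau$.

**(R3)** [AC]. Let $f$ locally minimize the Dirichlet integral in a half disk among functions whose trace on $\{s=0\}$ is nonnegative. Then $f$ is $C^{1+1/2}$ up to $\{s=0\}$, where $f\ge0$, $\partial_sf\le0$ and $f\,\partial_sf=0$.

The next two results are used only for Theorem 1.3.

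**(R4)** [D1, Proposition 16.24; D2, Corollary 12.25]. Let $E$ be plain almost minimal, with a small gauge as in (R2), and close enough in $B(x,r)$ to a plane or $\mathbb Y$-set centered at $x$. Then in $B(x,r/2)$ it is the image of that cone by a $C^{1+a}$ diffeomorphism that is $C^1$-close to the identity. The same holds near a full length cone if $E$ has the density of that cone at $x$, with the tangent cone of $E$ at $x$ as the model. The ratio of the radii is immaterial, since a minimal cone is locally a plane or a $\mathbb Y$-set away from its vertex.

**(R5)** [D3, Theorem 28.7, Proposition 30.19]. If $0\in E\cap L$ and $\Theta(r)=r^{-2}\mathcal H^2(E\cap B(0,r))$, then $\Theta(r)\exp\big(C\int_0^rh(2s)\,ds/s\big)$ is nondecreasing. If $h(2r)$ and the oscillation of $\Theta$ on $(0,2r]$ are small enough, then $d_{0,r}(E,Z)$ is as small as we want for some cone $Z$ centered at $0$.

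# Part II. Decay near the axis of a model

## 2. Detaching $E$ from $L$

In this section $E$ is sliding almost minimal in $B(0,10)$, the number $h=h(10)$ is small, and $B=B(0,1)$. Take orthonormal coordinates $(t,y)$ in which $L$ consists of the points $q(t)=(t,p_0(t))$, with $|p_0'|\le1$. Let $A(t)$ be the connected component of $q(t)$ in $E\cap\{(t,y):|y-p_0(t)|\le1\}$, and set
$$\ell=\inf_{q(t)\in B}\ \sup_{x\in A(t)}|x-q(t)| .$$
We say that $L$ *has a hole* if $L\cap B$ is empty or not contained in $E$, and then we set $\ell=0$.

**Lemma 2.1.** *Let $\xi$ be a Lipschitz field that vanishes outside $B$, such that $\varphi=\mathrm{id}+\xi$ maps $B$ into $\overline B$. Let $\Sigma=\{q+\lambda\xi(q):q\in L,\ 0\le\lambda\le1\}$. Then*
$$\mathcal H^2(E\cap B)\le\mathcal H^2(\varphi(E\cap B))+Ch+\min\big(\mathcal H^2(\Sigma),\,C(1+\operatorname{Lip}\xi)^2\ell^2\big).$$

*Proof.* We may assume that $L$ meets $B$. Let $I=\{t:q(t)\in\overline B\}$ and $z=y-p_0(t)$. Given a $1$-Lipschitz function $\rho(t)\in(0,1/2]$, we collapse the tube $N=\{t\in I,\ |z|\le\rho(t)\}$ onto $L$ by
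$$c(t,y)=(t,p_0(t)+gz),\qquad g=\min\big(1,\max(|z|/\rho(t)-1,\operatorname{dist}(t,I))\big).$$
This map is $C$-Lipschitz, uniformly in $\rho$. It is the identity outside $N'=\{|z|\le2\rho(t),\ \operatorname{dist}(t,I)\le1\}$.

Let $\lambda$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $L$ and to $1$ where $|z|\ge\rho(t)$. Set $\Phi(t,\lambda)=q(t)+\lambda\xi(q(t))$. Define $f(x)=\Phi(t,\lambda(x))$ on $N$ and $f=\varphi\circ c$ elsewhere. Then $f$ is Lipschitz and fixes $L$. Almost minimality in $B(0,5)$ gives
$$\mathcal H^2(E\cap B)\le\mathcal H^2(\varphi(E\cap B))+Ch+\mathcal H^2(f(E\cap N))+C(1+\operatorname{Lip}\xi)^2\mathcal H^2(E\cap N'). \tag{2.1}$$
Since $f(N)\subset\Sigma$, the first bound follows by taking $\rho$ constant and letting it tend to $0$.

For the second bound we may assume that $\ell<1/2$, by (R1). Pick $\ell'\in(\ell,1/2)$ and $t_0$ in the interior of $I$ such that $A(t_0)\subset\{|z|<\ell'\}$. Take $\rho(t)=\max(\sigma,\ell'-|t-t_0|)$ with $\sigma$ small. The slice $E\cap\{t=t_0,\ |z|\le\ell'\}$ splits into disjoint compact sets $S'$ and $S''$, where $S'$ misses $\{|z|=\ell'\}$ and $S''$ misses $L$. So we can require $\lambda=0$ on $S'$ and $\lambda=1$ on $S''$.

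Now $(t,\lambda(x))$ omits the point $(t_0,1/2)$ when $x\in E\cap N$. Before applying $\Phi$, project radially from that point onto the boundary of the rectangle $I\times[0,1]$. This changes $f$ neither on $\partial N$ nor on $L$, and makes $f(E\cap N)$ a null set. When $\sigma\to0$, the limit of $\mathcal H^2(E\cap N')$ is at most $C\ell'^2$ by (R1). We conclude with (2.1). ∎

If $L$ has a hole, $\rho$ and the cut-off near $\partial I$ can be taken arbitrarily thin, so the construction takes place in any ball slightly larger than $B$.

**Corollary 2.2.** *Let $\xi$ be Lipschitz and vanish outside $B$, and let $\xi^{\perp L}$ be its part orthogonal to $L$. Then*
$$\Big|\int_E\operatorname{div}_T\xi\Big|\le\int_L|\xi^{\perp L}|+C\sqrt h\operatorname{Lip}\xi,\qquad\Big|\int_E\operatorname{div}_T\xi\Big|\le C(\sqrt h+\ell)\operatorname{Lip}\xi .$$

*Proof.* Normalize $\operatorname{Lip}\xi=1$ and apply the lemma to $\pm s\xi$, with $s\le1/2$. The area of $\varphi(E\cap B)$ exceeds that of $E\cap B$ by at most $\pm s\int\operatorname{div}_T\xi+Cs^2$, and $\mathcal H^2(\Sigma)\le s\int_L|\xi^{\perp L}|+Cs^2$. Optimize in $s$. ∎

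## 3. The setup, and the slices of $E$

We prove Proposition 1.5 by contradiction. Take a counterexample with $\varepsilon_1=1/k$ and $C_0=k$, normalized so that $x=0$ and $r=1$. It is enough to find $\theta$ and constants, independent of $k$, for which the conclusion holds along a subsequence.

We omit the index $k$ and extract subsequences freely. The symbols $o$, $O$, $\lesssim$, $\gg$ refer to $k\to\infty$, and constants may depend on the sequence.

We may therefore start with a large fixed dilation. After it, $E$ is almost minimal in $B(0,100)$, and either $L$ misses this ball or $\operatorname{dist}(0,L)\to0$. If $M$ is truncated and $a(0)$ stays bounded below, we arrange that $M$ is a $\mathbb Y$-set in $B(0,100)$, and treat it as one. If $a(0)\to0$, then the slope of $a$ also tends to $0$, because $a\ge0$. Two situations remain.

- *Transverse:* $M$ is a plane or a $\mathbb Y$-set, and $L$ misses $B(0,100)$ or tends to a line that meets the limit of $M$ only at $0$.
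- *Parallel:* $M$ is not a $\mathbb Y$-set, and $L$ and $\Gamma$ have the same limit. If $M$ is a plane, we take the projection of $L$ as its axis.

We keep only the information that
$$\varepsilon\to0,\qquad d_{0,50}(E,M)\to0,\qquad\int_{E\cap B(0,50)}\operatorname{dist}(\cdot,M)^2\lesssim\varepsilon^2,\qquad h(s)\lesssim\varepsilon^6s^\beta . \tag{3.1}$$
This persists when $M$ is moved by $O(\varepsilon)$. By (R1), a point of $E$ at distance $\delta$ from $M$ contributes at least $c\delta^4$ to the integral. Hence
$$\delta:=\sup_{E\cap B(0,20)}\operatorname{dist}(\cdot,M)\lesssim\varepsilon^{1/2}. \tag{3.2}$$

Use coordinates $(t,y)$ in which $\Gamma$ is the $t$-axis; the origin moves by $o(1)$. Let $P_i$ be the plane spanned by $e_\Gamma$ and $e_i$, let $N_i$ be the orthogonal projection on $P_i^\perp$, and set
$$s(y)=\max_{1\le i\le m}\langle y,e_i\rangle,\qquad\omega_i(y)=\big(\langle y,e_i\rangle-10|N_iy|\big)_+ .$$
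The $\omega_i$ are supported in narrow cones that meet only at $0$. So $\pi(y)=\sum_{i=1}^m\omega_i(y)e_i$ is a Lipschitz retraction onto $K=\bigcup_{i=1}^m\mathbb R_+e_i$.

We work in $B(0,10)$. By (R2) there is $\sigma_0=o(1)$ such that $E\cap\{s\ge\sigma_0\}$ consists of $m$ graphs
$$(t,\ se_i+u_i(t,s)),\qquad u_i\in P_i^\perp,\qquad|\nabla u_i|+|u_i|/s\to0\text{ uniformly}.$$
The rest of $E$ lies in $\{|y|\le2\sigma_0\}$. In the parallel situation we also arrange that $L\subset\{|y|<\sigma_0\}$. Set $u=(u_1,\dots,u_m)$, and for $r\ge\sigma_0$ set
$$S(t,r)=\{y:(t,y)\in E,\ s(y)\le r\},\qquad p_i=re_i+u_i(t,r).$$
Increasing $r$ only attaches disjoint arcs at the $p_i$, so it does not affect connectedness.

**Lemma 3.1.** *For $k$ large and all $|t|\le1/2$, the points $p_1,\dots,p_m$ lie in the same component of $S(t,r)$. If $m=1$, this component contains $p_0(t)$.*

*Proof.* It is enough to show that each $p_i$, $i\ge1$, is connected to some other $p_j$, where $j=0$ is allowed in the parallel situation. Suppose this fails for $p_1$ at $t=t_0$. In the parallel situation, replace $y$ by $y-p_0(t)$. This shear is $(1+o(1))$-bilipschitz and makes $L=\Gamma$.

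Let $Z=\{|t|\le3/5,\ |y|\le3/5\}$ and $X_0=\Gamma+K$. The slice $E\cap Z\cap\{t=t_0\}$ splits into disjoint compact sets $S'$ and $S''$. The set $S'$ contains the curve on the first face and meets no other such curve. In the parallel situation it also misses $L$.

Set $\tilde\pi=\max(\omega_1(y),1/5)\,e_1$ on $S'$. Set $\tilde\pi=\pi(y)$ on $S''$, outside the interior of $Z$, and on $L$ in the parallel situation. This map is Lipschitz, because it differs from $\pi$ only on a part of $S'$ at positive distance from the other sets. Since $K$ is a Lipschitz retract, $\tilde\pi$ has a Lipschitz extension to $\mathbb R^n$ such that $g=(t,\tilde\pi)$ maps $Z$ into $X_0\cap Z$.

By construction $g(E\cap Z)$ omits $x_0=(t_0,e_1/10)$. On $E\cap Z$, follow $g$ by the radial projection from $x_0$ of the disk $X_0\cap B(x_0,1/20)$ onto its boundary.

Let $\delta_1=o(1)$ bound the distance from points of $E\cap B$ to $X_0$. Interpolate linearly between $g$ and the identity in a collar of width $\delta_1$ around $Z$. There the resulting map $f$ is $C$-Lipschitz on $E$, and $E$ has area $O(\delta_1)$ by (R1). The graphs give $\mathcal H^2(E\cap Z)\ge\mathcal H^2(X_0\cap Z)-o(1)$. So $f$ saves the area of the disk, up to $o(1)$.

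In the parallel situation $f$ fixes $L$, and we contradict almost minimality. In the transverse situation $L$ has a hole, and we contradict Lemma 2.1. ∎

From now on we assume that $(E,M,\varepsilon)$ has one of the following three types. Section 5 shows that this can be arranged.

- **Type F** (free): $M$ is a plane or a $\mathbb Y$-set, and $L$ has a hole.
- **Type A** (attached): $M$ is a half plane, or a $\mathbb V$-set or truncated $\mathbb Y$-set with $\kappa\gg\varepsilon$.
- **Type P**: $M$ is a plane and $\Gamma=L$.

The integral estimates below hold for $t$ in compact subintervals $I$ of $(-1/2,1/2)$. We denote by $I'$ a slightly larger such interval. We write $\chi=\chi_\sigma$ for a smooth nonincreasing function equal to $1$ on $(-\infty,\sigma]$ and $0$ on $[2\sigma,\infty)$, with $|\chi'|\le2/\sigma$. Fields with a factor $\chi(s)$ are also cut off in $|y|$, away from $E$, so that they are supported in $B$.

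**Lemma 3.2.** *For fixed $\sigma\le2/5$, with $C$ independent of $\sigma$,*
$$\int_{E\cap\{t\in I,\,|y|\le\sigma\}}\Big(|y^\perp|^2+\sum_{i=1}^m\omega_i^2|T-P_i|^2\Big)\le C\int_{E\cap\{t\in I',\,|y|\le2\sigma\}}\operatorname{dist}(\cdot,M)^2+o(\varepsilon^2).$$
*In particular $\iint_{I\times(\sigma,1/3)}(|u|^2+|\nabla u|^2)\le C_\sigma\varepsilon^2$.*

*Proof.* We have $\operatorname{div}_T(N_iy)=\frac12|T-P_i|^2$. Let $\eta$ be a Lipschitz cut-off function. If the field $\eta^2N_iy$ vanishes on $L$, or if $L$ has a hole, Corollary 2.2 and Young's inequality give
$$\int_E\eta^2|T-P_i|^2\le C\int_E|\nabla\eta|^2|N_iy|^2+o(\varepsilon^2). \tag{3.3}$$
Take $\eta=\zeta(t)\chi(|y|)\omega_i(y)$, whose gradient is bounded independently of $\sigma$. When $M$ is truncated, use $i=0$ as well. In types A and P all these fields vanish on $L$.

On the support of $\omega_i$ we have $|N_iy|\le\operatorname{dist}(\cdot,M)$. Where $\omega_i\ge|y|/2$, this gives $|y^\perp|\le2\omega_i|T-P_i|+\operatorname{dist}(\cdot,M)$. Where there is no such $i$, we have $|y|\le C\operatorname{dist}(\cdot,M)$. ∎

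**Lemma 3.3.** *In type A with $m=2$, we have $\ell\gtrsim\kappa$.*

*Proof.* First, $\|e_\Gamma^\perp\|_{L^2}\lesssim\kappa$ on $E\cap\{t\in I,\ |y|\le1/2\}$. This is trivial unless $\kappa\to0$. In that case $\Gamma=L$, and we use (3.3) with $i=1$, an ordinary cut-off $\eta$, and the bound $|N_1y|\le\operatorname{dist}(\cdot,M)+C\kappa$.

Now take $\xi=\zeta(t)\chi(s)w$, with $w=(e_1+e_2)/\kappa$ and $\int\zeta=1$. Then
$$\operatorname{div}_T\xi=-\zeta'\chi\langle e_\Gamma^\perp,w\rangle+\zeta\chi'\langle e_i^T,w\rangle,$$
where the last term lives on the graphs. Its integral is $-\kappa+O(C_\sigma\varepsilon)$, by Lemma 3.2. The first term contributes $O(\sqrt\sigma\,\kappa)$, because $E$ has area $O(\sigma)$ in the tube. Corollary 2.2 yields $\kappa\le C_\sigma(\varepsilon+\ell)+C\sqrt\sigma\,\kappa$. Choose $\sigma$ small and recall that $\kappa\gg\varepsilon$. ∎

Set $a(t)=0$ unless $M$ is truncated, and define the *length defect*
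$$D(t,r)=\mathcal H^1(S(t,r))-mr-a(t).$$

**Lemma 3.4.** *For $|t|\le1/2$ and $\sigma_0\le r\le1/2$, we have $D(t,r)\ge0$ and*
$$\int_{S(t,r)}\operatorname{dist}(\cdot,M)^2\,d\mathcal H^1\le Cr|u(t,r)|^2+C(r+\delta^2)D(t,r). \tag{3.4}$$
*Also, $d_{0,1/3}(E,M)\lesssim\varepsilon^{1/2}$.*

*Proof.* Call *terminals* the points $p_1,\dots,p_m$ and, in type A, the point $p_0(t)$. Summing over the terminals, we have
$$\sum e_i=0,\qquad\sum\langle p_i,e_i\rangle=mr+a(t),$$
and $|e_i|\le1$ for each $i$. For the two inequalities we may assume that $S=S(t,r)$ has finite length.

Suppose first that all terminals lie in one component. A continuum of finite length is arcwise connected [Fa]. So $S$ contains a point $z$ and arcs $c_i$ from $z$ to the terminals, disjoint except for $z$ and possibly trivial. We take $z=p_0$ if $m=1$, and $\langle z,e_1\rangle=0$ if $M$ is a plane. With arclength parameters, $\sum\langle p_i,e_i\rangle=\sum\int\langle c_i',e_i\rangle$. Therefore
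$$D=\mathcal H^1\Big(S\setminus\bigcup c_i\Big)+\sum\int\big(1-\langle c_i',e_i\rangle\big)\ \ge\ \mathcal H^1\Big(S\setminus\bigcup c_i\Big)+\frac12\sum\int|c_i'-e_i|^2 . \tag{3.5}$$

Otherwise, by Lemma 3.1, we are in type A with $m=2$, and $A(t)$ is disjoint from the component of $p_1$ and $p_2$. Then $A(t)$ avoids the graphs, so $\ell=O(\sigma_0)$. Lemma 3.3 shows that $\kappa\to0$, so $M$ is a $\mathbb V$-set. An arc from $p_1$ to $p_2$ contains a point $z$ with $\langle z,e_1\rangle=\langle z,e_2\rangle$, and then $|z|\le C\delta$. As $A(t)$ has length at least $\ell$,
$$\mathcal H^1(S)\ge\ell+\langle p_1-z,e_1\rangle+\langle p_2-z,e_2\rangle\ge2r+\ell-C\kappa\delta .$$
Thus $D\gtrsim\kappa\gg\delta^2$, by Lemma 3.3 and (3.2).

So $D\ge0$ in both cases. If $D\ge\delta^2$, (3.4) follows from $\operatorname{dist}(\cdot,M)\le\delta$. If $D<\delta^2$, we are in the first case. Set $b=|u(t,r)|+\sqrt D$. By (3.5), $c_i$ stays within $Cb$ of a segment parallel to $e_i$ that ends at $p_i$.

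We claim that $|z|\le Cb$. The point $z$ is within $Cb$ of each line $\mathbb Re_i$, $1\le i\le m$. This suffices if $m=3$, or if $m=2$ and $\kappa\ge1/2$, since two of the lines are then transverse. For planes and half planes, use the choice of $z$. For $\mathbb V$-sets with $\kappa<1/2$, (3.5) shows that $c_0$ has length at most $2D$.

Hence each $c_i$ stays within $Cb$ of $[0,p_i]$, and therefore of $M$. The rest of $S$ has length at most $D$. This proves (3.4).

Finally, apply $\pi$ to the component of $p_1$ in $S(t,1/2)$, adding the term $\omega_0e_0$ to $\pi$ if $M$ is truncated. Points move by $O(\delta)$. The image is a connected subset of a union of rays, so it contains the tree spanned by the images of the terminals of that component. This tree contains the slice of $M\cap B(0,1/3)$. Now use (3.2). ∎

## 4. The main inequality

**Lemma 4.1.** *Fix $\sigma\le1/10$ and $\zeta=\zeta_0^2$ with $\zeta_0\in C_c^\infty(I)$. Then*
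$$\iint\zeta|\chi'|D\,dt\,ds+\frac12\int_E\zeta\chi|e_\Gamma^\perp|^2\le\iint\zeta|\chi'|\,u\cdot\partial_su\,dt\,ds+\mathcal E+o(\varepsilon^2), \tag{4.1}$$
*where, with $C$ independent of $\sigma$,*
$$\mathcal E=C\iint_{I\times(\sigma,2\sigma)}|\nabla u|^2+C\int_{E\cap\{t\in I,\,|y|\le3\sigma\}}|y^\perp|^2 .$$

*Proof.* Take $\xi=\zeta(t)\chi(s)\,y$. In a truncated model $y=a(t)e_0$ on $L$. In the other cases either $\xi=0$ on $L$ or $L$ has a hole. So Corollary 2.2 gives
$$\int_E\operatorname{div}_T\xi\le\int\zeta a\,dt+o(\varepsilon^2). \tag{4.2}$$
We compute
$$\operatorname{div}_T\xi=\zeta\chi+\zeta\chi|e_\Gamma^\perp|^2-\zeta'\chi\langle e_\Gamma^\perp,y^\perp\rangle+\zeta\chi'\langle e_i^T,y\rangle .$$

For the first term, the coarea formula and $\chi(s)=\int_s^\infty|\chi'|$ give
$$\int_E\zeta\chi\ge\iint\zeta|\chi'|\,\mathcal H^1(S(t,s))\,dt\,ds=\iint\zeta|\chi'|(D+ms)\,dt\,ds+\int\zeta a\,dt .$$

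The third term is at most $\frac12\zeta\chi|e_\Gamma^\perp|^2+2\chi\zeta_0'^2|y^\perp|^2$ in absolute value.

The last term lives on the graphs. There $e_i+\partial_su_i$ is tangent, so $e_i^\perp=-(\partial_su_i)^\perp$ and $y^\perp=(u_i-s\,\partial_su_i)^\perp$. Hence
$$\langle e_i^T,y\rangle=s-\langle e_i^\perp,y^\perp\rangle=s+u_i\cdot\partial_su_i+O(\sigma|\nabla u_i|^2).$$
The area element is $1+O(|\nabla u_i|^2)$. So this term contributes $-\iint\zeta|\chi'|(ms+u\cdot\partial_su)$, with an error controlled by the first part of $\mathcal E$.

When we substitute in (4.2), the terms with $ms$ and with $a$ cancel, and (4.1) remains. ∎

Take $\sigma=1/10$. By Lemma 3.2 the right side of (4.1) is $O(\varepsilon^2)$. Moreover $D(t,\cdot)$ is nonnegative, with derivative $\sum_i\big(\sqrt{1+|\partial_su_i|^2}-1\big)$, and $|\partial_tu_i|\le C|e_\Gamma^\perp|$ on the graphs. Therefore
$$\sup_{\sigma_0\le r\le1/10}\int_ID(t,r)\,dt+\int_{E\cap\{t\in I,\,s\le1/10\}}|e_\Gamma^\perp|^2+\iint_{I\times(\sigma_0,1/10)}|\nabla u|^2\lesssim\varepsilon^2 . \tag{4.3}$$

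In particular $\int_I|u(t,r)|^2dt\lesssim\varepsilon^2$, uniformly in $r\le1/10$. Integrate (3.4) in $t$, using the coarea formula and $1\le|e_\Gamma^T|+|e_\Gamma^\perp|^2$. For each fixed $r\le1/10$ we get, with $C$ independent of $r$,
$$\int_{E\cap\{t\in I,\,s\le r\}}\operatorname{dist}(\cdot,M)^2\le Cr\varepsilon^2+o(\varepsilon^2). \tag{4.4}$$

By (4.3), $u/\varepsilon$ has a limit $v\in H^1(I\times(0,1/10))$ for every $I$. It takes values in $\mathcal N=\bigoplus P_i^\perp$, where the $P_i$ now denote the limit planes. Away from $s=0$ the convergence is weak in $H^1$, and strong in $L^2$ and on each line $s=r$.

The function $v$ is harmonic. Indeed, apply Corollary 2.2 to $\eta(t,s)w$, localized near one face and away from the axis, with $w\in P_i^\perp$. This gives $\iint\nabla\eta\cdot\nabla\langle u_i,w\rangle=o(\varepsilon)$.

We denote by $g$ the trace of $v$ on $s=0$, and by $\nu$ its weak normal derivative $\partial_sv$ there. Thus $\langle\nu,\phi\rangle=-\iint\nabla v\cdot\nabla\phi$ for $\phi\in H^1$ that vanishes near the other three sides of the rectangle.

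## 5. The boundary conditions, and the proof of Proposition 1.5

### 5.1. Types F and A

Call an affine function $A=A_0+tA_1+sb$, with values in $\mathcal N$, *attainable* if there are models $M'$ of the same type as $M$ with the following property. They are obtained by moving $\Gamma$ and the $e_i$ by $O(\varepsilon)$, and their main faces are the graphs over the $P_i$ of $\varepsilon A_i+o(\varepsilon)$, where $A_i$ here denotes the $i$-th component of $A$.

**Lemma 5.1.** *If $A=A_0+sb$ is attainable, then for every test function $\zeta(t)\ge0$,*
$$\langle\nu-b,\ \zeta\,(g-A_0)\rangle\ge0 . \tag{5.1}$$

*Proof.* By approximation we may assume that $\zeta=\zeta_0^2$. All of Sections 3 and 4 applies to $M'$, in its own coordinates. Let $u'$ be the corresponding graph function. The change of coordinates is $O(\varepsilon)$-close to the identity, so $u'/\varepsilon$ tends to $w=v-A$.

Write (4.1) for $M'$, drop its nonnegative left side, divide by $\varepsilon^2$, and let $k\to\infty$. We get
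$$0\le\iint\zeta|\chi_\sigma'|\,w\cdot\partial_sw+\limsup\varepsilon^{-2}\mathcal E .$$
Now let $\sigma\to0$. By (4.3), the measures $\varepsilon^{-2}|\nabla u'|^2dt\,ds$ have a finite weak limit, whose mass on $\{\sigma\le s\le2\sigma\}$ tends to $0$. The second part of $\varepsilon^{-2}\mathcal E$ has upper limit $O(\sigma)$, by Lemma 3.2 and (4.4). Finally
$$\iint\zeta|\chi_\sigma'|\,w\cdot\partial_sw=-\iint\nabla w\cdot\nabla(\zeta\chi_\sigma w)+\iint\chi_\sigma\nabla w\cdot\nabla(\zeta w).$$
The first term is the left side of (5.1), and the second tends to $0$. ∎

We now list attainable functions. In the first three cases there is a subspace $W\subset\mathcal N$ such that $A_0+tA_1+sb$ is attainable whenever $A_0,A_1\in W$ and $b\in W^\perp$.

**Case 1: type F.** Take $W=\{(N_iz)_i:z\perp\Gamma\}$, so that $W^\perp=\{b:\sum b_i=0\}$. We use rigid motions. Translating and tilting the axis gives $A_0$ and $A_1$. For $b\in W^\perp$, the rule $e_i\mapsto b_i$ is linear on the span of the $e_i$, and it is antisymmetric there because $b_i\perp e_i$. So it comes from a rotation about $\Gamma$.

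**Case 2: $M$ is a half plane, or a $\mathbb V$-set with $1-\kappa\gg\varepsilon$.** Take $W=\{0\}$, since each $e_i$ can be moved freely by $O(\varepsilon)$.

In the remaining cases $\kappa\to1$ and $m=2$. Set $\mu=(N_1e_+,N_2e_+)\in\mathcal N$, with $e_+=e_1+e_2$. Then $\langle b,\mu\rangle=\langle b_1,e_2\rangle+\langle b_2,e_1\rangle$ is the first variation of $\langle e_1,e_2\rangle$. So rotations about $L$ give exactly the slopes $b\perp\mu$, and the slope $-\mu$ opens the angle. Moving the axis inside the plane of the strip gives $A_0,A_1\in\mathbb R\mu$. A rotation of size $\varepsilon$ about $L$ moves the axis by only $o(\varepsilon)$.

**Case 3: $M$ is truncated and $a(0)\gg\varepsilon$.** Then $a\gg\varepsilon$ on $[-50,50]$, and we can take $W=\mathbb R\mu$.

In these three cases, let $A_0$ and $b$ range over $W$ and $W^\perp$ in (5.1). An affine function that is nonnegative on a vector space is constant, so $\nu\perp W$ and $g\in W$. Thus the components of $v$ in $W$ satisfy a Neumann condition, and those in $W^\perp$ a Dirichlet condition. By reflection, $v$ is smooth up to $s=0$, and its first order Taylor polynomial at $0$ is attainable.

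**Case 4: $1-\kappa+a(0)=O(\varepsilon)$.** Moving $M$ by $O(\varepsilon)$, we may assume that it is a sharp $\mathbb V$-set with axis $L$. For $\lambda\ge0$ and $b\perp\mu$, both
$$\lambda\mu+sb\qquad\text{and}\qquad s(b-\lambda\mu)$$
are attainable, by truncated $\mathbb Y$-sets and $\mathbb V$-sets respectively. Set $f=\langle v,\mu\rangle$.

The first family in (5.1) shows that $g\in\mathbb R\mu$, that $\partial_sf\le0$ on $s=0$, and that $\langle\partial_sf,\zeta f\rangle\ge0$. The second family, with $\lambda\to\infty$, shows that $f\ge0$ on $s=0$. Let $\phi$ have nonnegative trace and agree with $f$ outside a small half disk. Taking $\zeta=1$ on its diameter, we obtain
$$\iint\nabla f\cdot\nabla(\phi-f)=-\langle\partial_sf,\zeta\phi\rangle+\langle\partial_sf,\zeta f\rangle\ge0 .$$
So (R3) applies to $f$. The other components of $v$ vanish on $s=0$. Hence $v$ is $C^{1+1/2}$ up to $s=0$.

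If $f(0)=0$, then $\partial_tf(0)=0$ and $\partial_sf(0)\le0$, so the Taylor polynomial of $v$ at $0$ belongs to the second family. If $f(0)>0$, the polynomial is $(\lambda+\lambda't)\mu+sb$ with $\lambda>0$ and $b\perp\mu$. This comes from a truncated $\mathbb Y$-set, which is a model in a small fixed ball.

### 5.2. Type P, when $L$ has no hole

**Lemma 5.2.** *In type P, if $L\cap B\subset E$, then $g=0$.*

*Proof.* Fix $\lambda>0$, an interval $I$, and a small $r$. Let $Z=\{t\in I,\ |y|\le\lambda\varepsilon\}$. Since $L\cap B\subset E$, (R1) applied to disjoint balls centered on $L$ gives $\mathcal H^2(E\cap Z)\ge c\lambda\varepsilon|I|$.

For almost every $t$, $c_1\cup c_2$ is an arc from $p_2$ to $p_1$ that satisfies (3.5). Let $G$ be the set of $t\in I$ for which this arc meets $Z$. Between its first and last visits to $Z$, the arc has length at most $2\lambda\varepsilon$ plus its contribution to $D$. So the slice of $E\cap Z$ has length at most $2\lambda\varepsilon\mathbf 1_G(t)+D(t,r)$. By (4.3), $\mathcal H^2(E\cap Z)\le2\lambda\varepsilon|G|+O(\varepsilon^2)$. Therefore $|G|\ge c'|I|$ for $k$ large, with $c'=c'(n)>0$.

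By (3.5), $N_1y$ oscillates by at most $C\sqrt{rD}$ along the arc when $D\le r$. So each $t\in G$ satisfies $|u(t,r)|\le3\lambda\varepsilon$ or $D(t,r)\ge c\lambda^2\varepsilon^2/r$. By (4.3) the second case occurs on a set of measure at most $Cr/\lambda^2$. Let $k\to\infty$ and then $r\to0$. We find that
$$|\{t\in I:|g(t)|\le5\lambda\}|\ge c'|I| .$$
This holds for every $I$, so $|g|\le5\lambda$ almost everywhere, by Lebesgue's density theorem. Let $\lambda\to0$. ∎

Thus $v$ is smooth up to $s=0$, and its Taylor polynomial $sb$ comes from a $\mathbb V$-set with axis $L$.

### 5.3. End of the proof of Proposition 1.5

We first reduce to the cases above. If $M$ is a $\mathbb V$-set with $\kappa=O(\varepsilon)$, replace it by the plane $P_1$. We are then in type F or A, unless $M$ is a plane and $L$ has no hole.

In that case the situation is parallel, so $\rho=\sup_{L\cap B}\operatorname{dist}(\cdot,M)$ tends to $0$. Let $M^*$ be a plane that contains $L$ and is within $O(\rho)$ of $M$. Suppose that $\rho\gg\varepsilon$. Then $(E,M^*,\rho)$ satisfies (3.1) and has type P. Its blow-up limit is the limit of the affine functions that describe $M$ over $M^*$, divided by $\rho$. This limit does not vanish on $L$, which contradicts Lemma 5.2. So $\rho=O(\varepsilon)$, and we replace $M$ by $M^*$.

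In every case, let $A$ be the Taylor polynomial of $v$ at $0$, and let $M'$ be the corresponding model. It is within $O(\varepsilon)$ of $M$ near $0$, and (b) holds by construction. We also have $|v-A|\le C|(t,s)|^{3/2}$.

On the tube $\{s\le r\}$, use (4.4) and $\operatorname{dist}(\cdot,M')\le\operatorname{dist}(\cdot,M)+C\varepsilon$. Outside it, use the strong convergence of $u/\varepsilon$. Letting $k\to\infty$ and then $r\to0$, we get for small $\theta$
$$\limsup\ \varepsilon^{-2}\int_{E\cap B(0,3\theta)}\operatorname{dist}(\cdot,M')^2\le\iint_{|(t,s)|\le3\theta}|v-A|^2\le C\theta^5 .$$

Since $2\alpha<1$, a small fixed $\theta$ gives the integral bound in (a), even after we undo the initial dilation. By Lemma 3.4, $d_{0,3\theta}(E,M')=O(\varepsilon^{1/2})=o(\varepsilon^{1/3})$. The condition on $h$ is preserved because $6\alpha=\beta$. So the conclusion holds for $k$ large, which is the desired contradiction.

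For transverse planes and $\mathbb Y$-sets only the transverse situation and Case 1 occur, and the proof is the same. ∎

# Part III. Geometric descriptions of $E$

## 6. When $E$ is close to a half plane, a plane or a $\mathbb V$-set

We prove Theorem 1.2, in the coordinates of Section 1.2. Fix $|t|\le1$. Then $E$ is $\varepsilon$-close to $M_0=X$ in $B(x_0,r_0)$, with $x_0=(t,0)$, $r_0=7$ and $\varepsilon=C\varepsilon_0^{1/6}$.

Iterate Proposition 1.5. This gives models $M_j$ and balls $B(x_j,r_j)$, with closeness $\varepsilon_j=\varepsilon(r_j/r_0)^\alpha$. We take for $x_j$ the point of the axis of $M_j$ with first coordinate $t$. In case (ii), we take as the axis of a plane its intersection with the hyperplane $\Pi=\{\langle y,e_1\rangle=0\}$, which contains $L$.

By (b), at each step the directions change by $O(\varepsilon_j)$ and the center moves by $O(\varepsilon_jr_j)$. So the iteration continues, and the directions stay within $C\varepsilon$ of those of $X$. The models are therefore half planes or generic $\mathbb V$-sets in case (i), and planes or $\mathbb V$-sets in case (ii). In case (iii) they are $\mathbb V$-sets, truncated $\mathbb Y$-sets or $\mathbb Y$-sets.

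The centers converge to a point $\gamma(t)=(t,\psi(t))\in E$, and the directions to limits $e_\Gamma(t)$ and $e_i(t)$. Set $\eta=\varepsilon^{1/3}$ and $b=\alpha/3$. For $0<r\le5$, one of the $M_j$, which we call $M(t,r)$, satisfies
$$d_{\gamma(t),r}(E,M(t,r))\le C\eta r^b . \tag{6.1}$$
Its axis passes within $C\eta r^{1+b}$ of $\gamma(t)$, and its directions are within $C\eta r^b$ of their limits. It is a $\mathbb Y$-set only if $L$ misses $B(\gamma(t),r)$.

**The curve.** Given $t\ne t'$, take $r=2|\gamma(t)-\gamma(t')|$. The models $M(t,r)$ and $M(t',r)$ are both close to $E$ in $B(\gamma(t),r/2)$, hence close to each other. The axis is the boundary of the half plane, the intersection of the two main faces, or the trace on $\Pi$, so it depends stably on the model. Thus
$$|e_\Gamma(t)-e_\Gamma(t')|+\sum|e_i(t)-e_i(t')|+\frac1r\operatorname{dist}\big(\gamma(t'),\gamma(t)+\mathbb Re_\Gamma(t)\big)\le C\eta r^b . \tag{6.2}$$
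It follows that $r\le C|t-t'|$ and $\|\psi\|_{C^{1+b}}\le C\eta$. In case (i) all the axes equal $L$, so $\psi=0$. In case (ii), $\gamma\subset\Pi$.

**The main faces.** Let $x=(t,y)\in E$, with $0<\rho=|x-\gamma(t)|\le2$. By (6.1), $x$ is within $C\eta\rho^{1+b}$ of exactly one face of $M(t,2\rho)$. We say that $x$ has *kind* $i$ if this is the face in the direction $e_i(t)$. Kind $0$ occurs only in case (iii), with $e_0(t)=-e_1(t)-e_2(t)$. Let $P_i(t)$ be the plane spanned by $e_\Gamma(t)$ and $e_i(t)$.

Suppose that $i\ge1$. Then $B(x,\rho/10)$ misses $L$, and the model is a plane in this ball. By (R2), $E$ is a $C^{1+\alpha_0}$ graph near $x$, and by (6.1) its height is at most $C\eta\rho^{1+b}$. Interpolate between these two bounds, and set $c=\alpha_0/4$ and $a=bc$. For $x',x''\in E\cap B(x,\rho/30)$ we get
$$|T_{x'}-P_i(t)|\le C\eta^c\rho^a,\qquad|T_{x'}-T_{x''}|\le C\eta^c|x'-x''|^a . \tag{6.3}$$

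Over each point of $\Omega_i$ with $s>\langle\psi(t),e_i\rangle$ there is exactly one point of kind $i$. Indeed, (6.1) confines all such points to one of these balls, where $E$ is a graph of small slope over $P_i$. So the points of kind $i$ over $\Omega_i$, together with $\gamma$, form a graph $F_i$.

Its tangent planes are $a$-Hölder with constant $C\eta^c$. For two points in a common ball, this is the second part of (6.3). Otherwise both points are within $C$ times their mutual distance from $\gamma$, and we combine the first part of (6.3) with (6.2). This proves the bounds on $\varphi_i$, and case (i).

In case (ii), suppose that $e_1(t)+e_2(t)\ne0$. Then the models at small scales are not planes, so their axis is $L$. Hence $\gamma(t)\in L$, and the tangent cone there is a generic $\mathbb V$-set. This condition on $t$ is open by (6.2). For the other $t$, the two faces have the same tangent plane. This proves (ii).

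**The thin face.** In case (iii), set $w=|\psi(t)|$. For $r\ge2w$, the model $M(t,r)$ is not a $\mathbb Y$-set. It is either a $\mathbb V$-set or a truncated $\mathbb Y$-set, and its strip has width $w+O(\eta r^{1+b})$ at $t$. So points of kind $0$ satisfy $\rho\le(1+C\eta)w$, and there are none when $w=0$.

Suppose that $w>0$. For $r\le4w$ the axis of $M(t,r)$ is not $L$, so the model has a third face. The model $M(t,4w)$ is truncated and its strip joins the axis to $L$. Hence $\psi(t)/w$ is within $C\eta$ of $e_+$, which is the sector condition.

At points of kind $0$ with $\operatorname{dist}(x,L)\ge w/100$, we obtain (6.3) as before, in balls smaller by a fixed factor. For the other points, note that $M(t,4w)$ is a half plane bounded by $L$ in $B((t,0),w/2)$. Case (i), rescaled, shows that in $B((t,0),w/20)$ the set $E$ is a $C^{1+a}$ graph bounded by $L$. Interpolating with (6.1) gives (6.3) there too, with smaller exponents.

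The argument used for $F_i$ now shows that the points of kind $0$ form a graph over $\Omega_0$, with the required bounds. It also shows that $(t,0)\in E$ when $w>0$, and this is clear when $w=0$.

Finally, (6.1) shows that $E$ has a tangent cone at $\gamma(t)$. It is a $\mathbb Y$-set if $w>0$. If $w=0$, the strips have width $O(\eta r^{1+b})$, so it is a $\mathbb V$-set. By (6.2) it is sharp at the boundary points of $\gamma\cap L$. ∎

**Remark 6.1.** Section 38 of [D] sketches an extension to $C^{1+\beta}$ curves $L$. Here one would run the iteration at $t$ after the shear that maps $L$ to its tangent line at $t$. This shear is $(1+Cr^\beta)$-bilipschitz at scale $r$, and Part II uses only (R1), (R2) and almost minimality at the unit scale. We do not write the details, and we claim our theorems only for lines, the case written out in [D].

## 7. When $E$ is close to a transverse cone

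We prove Theorem 1.3. It is enough to show that $E\cap L\cap B(0,6)$ contains no segment. Then $L$ has a hole in every ball of $B(0,5)$. Lemma 2.1, rescaled and used with a slightly larger ball, shows that $E$ is plain almost minimal there, and (R4) applies.

### 7.1. Planes and $\mathbb Y$-sets

Suppose that $x$ is the midpoint of such a segment. By (1.1) and transversality, $|x|\le C\varepsilon_0$. Iterate the transverse form of Proposition 1.5, starting from $X$, with $x_j$ the point of the axis nearest to $x$. For planes, take the axis through the point of the plane nearest to $x$. The total rotation is small, so the faces keep a definite angle with $L$.

For planes the iteration never stops. For $\mathbb Y$-sets, continue while $|x-x_j|\le r_j/(10C_0)$. If this fails for a first $j$, then $|x-x_j|\le r_j/5$, and $M_j$ coincides with a plane in a ball of radius $cr_j$ around $x$. We then restart with that plane, losing a constant factor once.

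So at arbitrarily small scales around $x$, $E$ is arbitrarily close to a plane or $\mathbb Y$-set whose faces make a definite angle with $L$. A segment of $L$ cannot stay that close to such a set. ∎

### 7.2. Full length cones

Let $d$ be the density of $X$ and set $f=\Theta-d$. Fix a small $\eta=\eta(X)$. In this subsection $o(1)$ refers to $\varepsilon_0\to0$. Let $r_*$ be the infimum of the radii $r$ such that $d_{0,4s}(E,X)\le\eta$ for all $s\in[r,2]$. Then $r_*=o(1)$. We show that $r_*=0$, which gives $E\cap L\cap B(0,6)=\{0\}$.

Let $r_*<r\le1$. Then $E$ misses $L$ in $\{r/2\le|x|\le2r\}$, and by (R4) it is a small $C^{1+a}$ perturbation of $X$ there. So $\Gamma_r=r^{-1}(E\cap\partial B(0,r))$ is a net of curves that is $C^1$-close to $K=X\cap\partial B(0,1)$. Call its length $l(r)$. We claim that
$$\Theta(r)\le\tfrac12l(r)-c\,(l(r)-2d)_++C\varepsilon_0r^\beta . \tag{7.1}$$

To see this, rescale to $r=1$. Cut $\Gamma_r$ into arcs that correspond to those of $K$, and let $K'$ be the net of geodesics with the same endpoints. In polar coordinates, the cone over an arc is the graph of $\varrho\,w(\phi)$ over a plane sector of opening $\phi_0\le0.95\pi$. Here $w(0)=w(\phi_0)=0$ and $w'$ is small.

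On the unit sector, replacing $\varrho$ by $\varrho^{1+p}$ changes the Dirichlet integral by
$$\frac p2\int\Big(|w|^2-\frac{|w'|^2}{1+p}\Big).$$
For $p=1/20$ this is at most $-c\int|w'|^2$, by Wirtinger's inequality. Make this replacement, rescaled to $\{\varrho\le1/2\}$, and cut the new function off to $0$ on a small fixed disk. We still save an area $c\int|w'|^2$, which controls the length of the arc minus $\phi_0$.

Near $0$ the new surface is the cone over $K'$, so full length saves a further $c(\mathcal H^1(K')-2d)_+$. Starting from the cone over $\Gamma_r$, whose area is $l(r)/2$, we have saved at least $c(l(r)-2d)_+$.

The resulting surface is a Lipschitz image of that cone, with $\Gamma_r$ fixed. The ball has a Lipschitz map onto the cone that fixes $\Gamma_r$: take a neighborhood retraction of the sphere onto $\Gamma_r$, multiply it by a cut-off, and extend by homogeneity. Since $E$ is transverse to the sphere, the composition is Lipschitz on $E$ when extended by the identity outside the ball. As $L$ has a hole, Lemma 2.1 gives (7.1).

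Let $\vartheta$ be the angle between the radial direction and $T$. The coarea formula gives $r\Theta'=\int_{\Gamma_r}(\cos\vartheta)^{-1}-2\Theta$. Use (7.1) twice, the second time in the form $(l-2d)_+\ge2f_+-C\varepsilon_0r^\beta$. We obtain
$$rf'(r)\ge\int_{\Gamma_r}\Big(\frac1{\cos\vartheta}-1\Big)+4cf_+(r)-C\varepsilon_0r^\beta , \tag{7.2}$$
and we may assume that $4c<\beta$.

Since $l(1)=2d+o(1)$, (7.1) gives $f(1)\le o(1)$. By (R5) and the density hypothesis, $f(r)\ge-C\varepsilon_0r^\beta$ for all $r\le1$. So (7.2) yields $|f(r)|\le o(1)r^{4c}$ on $(r_*,1]$. Integrating (7.2) again,
$$\int_r^{2r}\int_{\Gamma_s}\vartheta^2\,\frac{ds}s\le o(1)\,r^{4c}\qquad(r_*<r\le1/2).$$

The tangent planes are Hölder continuous on each face, with scale invariant bounds. Hence $\vartheta\le o(1)r^{c'}$ on $\{r\le|x|\le2r\}$ for some $c'>0$. The radial direction is then this close to every face, and therefore to every curve where three faces meet. So the Hausdorff distance from $\Gamma_r$ to $\Gamma_s$ is at most $o(1)r^{c'}$ for $r\le s\le2r$. Summing a geometric series, $\Gamma_r$ is within $o(1)$ of $K$ for all $r\in(r_*,1]$.

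Suppose that $r_*>0$. By (R5), $f=o(1)$ on $(0,1]$, so $E$ is $o(1)$-close to a cone in $B(0,8r_*)$. Looking at $\Gamma_{2r_*}$, we see that this cone is $o(1)$-close to $X$. Thus $d_{0,4s}(E,X)<\eta$ for $r_*/2\le s\le r_*$, which contradicts the definition of $r_*$. ∎

## References

[A1] W. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).

[A2] W. Allard, On the first variation of a varifold: boundary behavior, Ann. of Math. 101 (1975).

[AC] I. Athanasopoulos and L. Caffarelli, Optimal regularity of lower dimensional obstacle problems, Zap. Nauchn. Sem. POMI 310 (2004).

[CL] M. Caselli and Z. Lihn, Tetrahedral points and classification of Almgren-minimizing sets in $\mathbb R^3$, arXiv:2610.24362.

[D] G. David, A local description of 2-dimensional almost minimal sets bounded by a curve, Ann. Fac. Sci. Toulouse Math. 31 (2022), 1–382; arXiv:1901.10171.

[D1] G. David, Hölder regularity of two-dimensional almost-minimal sets in $\mathbb R^n$, Ann. Fac. Sci. Toulouse Math. 18 (2009), 65–246.

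[D2] G. David, $C^{1+\alpha}$-regularity for two-dimensional almost-minimal sets in $\mathbb R^n$, J. Geom. Anal. 20 (2010); arXiv:0806.2080.

[D3] G. David, Local regularity properties of almost- and quasiminimal sets with a sliding boundary condition, Astérisque 411 (2019); arXiv:1401.1179.

[DFM] G. De Philippis, N. Fusco and M. Morini, Regularity of capillarity droplets with obstacle, arXiv:2205.15272.

[DG] C. De Lellis and F. Glaudo, Boundary Plateau laws I and II, arXiv:2610.37559 and 2610.37560.

[DL] G. David and C. Labourie, An existence theorem for sliding minimal sets, arXiv:2510.01905.

[Fa] K. Falconer, *The geometry of fractal sets*, Cambridge University Press, 1985, Chapter 3.

[FRS] X. Fernández-Real and J. Serra, Regularity of minimal surfaces with lower dimensional obstacles, arXiv:1802.07607.

[FS] M. Focardi and E. Spadaro, How a minimal surface leaves a thin obstacle, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020), 1017–1046.

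[LM] G. Lawlor and F. Morgan, Curvy slicing proves that triple junctions locally minimize area, J. Differential Geom. 44 (1996).

[Mi] G. Minty, Monotone (nonlinear) operators in Hilbert space, Duke Math. J. 29 (1962).

[Si] L. Simon, Cylindrical tangent cones and the singular set of minimal submanifolds, J. Differential Geom. 38 (1993).

[Ta] J. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, Ann. of Math. 103 (1976).
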